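# Uniqueness and mass dependence of the optimal sphere for dimer binding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work has shown that a helium or hydrogen dimer on a spherical surface is especially strongly bound at a radius near 3/4 of the particle diameter σ. We prove that, for any masses and a class of interactions that includes the Lennard-Jones potential, the binding energy has a single maximum as a function of radius whenever binding is possible. The optimal radius increases strictly with the de Boer parameter Λ\*. For the Lennard-Jones potential it runs from $2^{-5/6}\sigma$ in the classical limit to a value between 0.91σ and 1.12σ at a critical parameter $3.54<\Lambda^*_c<3.58$. Beyond $\Lambda_c^*$ no sphere binds the pair.

## 1. INTRODUCTION

Curving a surface changes the cohesion of the matter that lives on it. The effect matters for films on fullerenes and nanotubes [1,2], and more recently for cold atoms in shell-shaped traps. Its simplest measure is the binding energy $E_B$ of two particles. Kostov, Hernandez and Cole [3] computed $E_B$ for four Lennard-Jones (LJ) dimers on a sphere of radius $R$. They found a pronounced maximum, at $R/\sigma\approx0.72$, 0.76 and 0.80 for ⁴He–⁴He, ³He–⁴He and ³He–³He. A similar maximum occurs on a cylinder [2]. Later work on the sphere has treated solvable potentials [4], the leading curvature correction at large $R$ [5], and contact interactions at nonzero angular momentum [6,7]. To our knowledge, none of it establishes that the maximum is unique or determines how it depends on the masses.

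In this paper we settle both questions for all masses, and we bracket the range of the optimal radius and the threshold for binding. The main step is a change of variable that turns a change of $R$ into a translation of a convex potential.

The resulting problem is related to that of the Montgomery oscillator $-d^2/dt^2+(t^2-\alpha)^2$ and its generalizations, whose lowest eigenvalue has a unique minimum in $\alpha$ [8,9]. From that literature we take the plan of showing that every stationary point is a nondegenerate minimum, with the help of Hellmann–Feynman and virial identities. Those proofs rest on eigenvalue estimates for particular potentials. Ours rests on the shape of the ground state, which allows it to cover all masses at once.

## 2. GROUND STATE ENERGY AND OPTIMAL RADIUS

### 2.1 Model and results

Two particles with reduced mass $\mu$ move on the sphere and interact through $V(r)$. Here $r=2R\sin(\theta/2)$ is their 3D separation and $\theta$ is the angle between them. The ground state is positive and unique, so it is rotation invariant and depends only on $\theta$. (For two ³He atoms it is the spin singlet.) Its energy $-E_B$ is the lowest eigenvalue of

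$$H=-\frac{\hbar^2}{2\mu}\nabla^2+V(r),\tag{1}$$

where $\nabla^2$ is the Laplacian on the sphere. We call the pair *bound* if $E_B>0$.

We measure lengths in units of $\sigma$ and energies in units of the well depth $\epsilon=-\min V$. The masses then enter only through

$$\kappa=\frac{2\hbar^2}{\mu\sigma^2\epsilon}=\left(\frac{\Lambda^*}{\pi}\right)^2,\qquad \Lambda^*=\frac{h}{\sigma\sqrt{2\mu\epsilon}}.$$

We call $V$ *admissible* if three conditions hold:

- $V$ is a finite sum of inverse powers of $r$, and its most singular term is repulsive with exponent greater than 6.
- $V$ is negative somewhere.
- $W(v)=r^4V(r)$ is a convex function of $v=r^{-2}$.

The LJ potential $V=4(r^{-12}-r^{-6})$ is admissible, with $W=4v^4-4v$. So are the $n$–$m$ potentials with $4\le m\le6<n$, and the 12–6–4 ion–atom potential. An admissible $V$ attains its minimum at a single point $r_m$, because the set where $W+v^{-2}\le0$ is an interval and $V$ is analytic.

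**Theorem 1.** *Let $V$ be admissible. There is a $\kappa_c\in(0,\infty)$ such that the pair is bound on some sphere if and only if $\kappa<\kappa_c$. For such $\kappa$:*

*(a) The radii with $E_B>0$ form an interval. In it, $E_B(R)$ has exactly one stationary point $R_*$, which is a nondegenerate maximum.*

*(b) At $R_*$ one has $V(2R_*)<-E_B$, and the wave function increases strictly with $\theta$ all the way to the antipode.*

*(c) $R_*$ is an analytic, strictly increasing function of $\kappa$, and $E_B(R_*)$ is strictly decreasing. As $\kappa\to0$, $R_*\to r_m/2$.*

**Theorem 2.** *For the LJ potential:*

*(a) $1.27<\kappa_c<1.296$, so that $3.54<\Lambda^*_c<3.58$.*

*(b) As $\Lambda^*$ increases from 0 to $\Lambda^*_c$, $R_*$ takes every value between $2^{-5/6}\sigma$ and a limit $R_c$ exactly once, where $0.91<R_c/\sigma<1.12$.*

*(c) For ⁴He–⁴He with the parameters of Ref. [3] ($\sigma=2.556$ Å and $\epsilon=10.22$ K, so that $\kappa=0.726$), $0.68<R_*/\sigma<0.83$ and $E_B(R_*)>1.96$ K.*

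### 2.2 The radius as a translation

Put $\eta=1/(4R^2)$ and $z=v-\eta=\eta\cot^2(\theta/2)$. This is a stereographic coordinate, with the antipode at $z=0$ and the hard core at large $z$. The area element is $2\pi r\,dr$. For any number $\beta$, the quadratic form of $H+\beta$ is therefore proportional to

$$2\int_0^{2R}\Big[\frac\kappa4(1-\eta r^2)\psi_r^2+(V+\beta)\psi^2\Big]r\,dr=\int_0^\infty\big[\kappa z\psi'^2+\Phi(z+\eta)\psi^2\big]dz,\tag{2}$$

where

$$\Phi(v)=W(v)+\beta v^{-2}.$$

The radius now appears only as a shift of $\Phi$, and $\Phi$ is convex when $\beta\ge0$.

Let $\lambda(\eta,\kappa,\beta)$ be the lowest eigenvalue of the right side of (2) in $L^2(dz)$. Let $\psi>0$ be its normalized eigenfunction, and write

$$\rho=\psi^2,\qquad u=-\psi'/\psi,\qquad\langle f\rangle=\int_0^\infty f\rho\,dz.$$

The operator is the radial part of $-(\kappa/4)\Delta+\Phi(|\mathbf x|^2+\eta)$ in the plane. Its form domain does not depend on the parameters, so $\lambda$ and $\psi$ are analytic in them [10]. Denoting derivatives by subscripts, we have

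$$\lambda_\eta=\langle\Phi'\rangle,\qquad\lambda_\beta=\langle v^{-2}\rangle>0,\qquad\kappa\lambda_\kappa=\lambda-\langle\Phi\rangle=\kappa\langle zu^2\rangle=\langle z\Phi'\rangle>0.\tag{3}$$

The last equality is the virial theorem for dilations of $z$.

By (2), $\lambda$ has the sign of $\beta-E_B$. Thus $E_B(\eta,\kappa)$ is the unique root $\beta$ of $\lambda=0$. It is analytic, it decreases strictly with $\kappa$, and $\partial_\eta E_B=-\lambda_\eta/\lambda_\beta$.

With $F(z)=[\Phi(z+\eta)-\lambda]/\kappa$, the eigenvalue equation reads

$$(z\psi')'=F\psi,\qquad\text{or}\qquad zu'+u-zu^2=-F.\tag{4}$$

Since $F$ grows like a power of $z$ higher than the first, the Liouville–Green asymptotics give $u\sim(F/z)^{1/2}\to\infty$. Hence $\rho$ decays faster than any exponential, and $\rho^{-1}\int_z^\infty f\rho$ is polynomially bounded whenever $f$ is. None of the partial integrations below has a boundary term at infinity.

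For lower bounds we use Barta's method [11]. If $w$ is smooth and of polynomial growth, expanding $\int z(\psi'+w\psi)^2dz\ge0$ gives

$$\lambda\ge\big\langle\Phi+\kappa[(zw)'-zw^2]\big\rangle.\tag{5}$$

Finally, define

$$M(z)=\int_z^\infty F'\rho,\qquad N(z)=\int_z^\infty\psi\psi''=\int_z^\infty(u^2-u')\rho.$$

Differentiating (4) gives $(z\rho u')'=\rho(u^2-u'-F')$, and so

$$M=N+z\rho u'.\tag{6}$$

At $z=0$ we have $u(0)=-F(0)$ and $N(0)=\rho(0)u(0)-\langle u^2\rangle$. Equation (6) then yields

$$\lambda_\eta=\kappa M(0)=\kappa N(0)=\rho(0)[\lambda-\Phi(\eta)]-\kappa\langle u^2\rangle.\tag{7}$$

### 2.3 The wave function at a stationary point

In this subsection and the next, $\beta\ge0$ and $\eta$ is any point where $\lambda_\eta=0$. Thus $M(0)=N(0)=0$. The function $F$ is convex, analytic and not affine, so $F'$ is strictly increasing.

**Lemma 1.** *For $z>0$ one has $u>0$, $u'\ge0$ and $N>0$.*

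*Proof.* By (7), $F(0)<0$. So $F$ has exactly one zero $z_F$, and $F'>0$ for $z\ge z_F$. The function $z\psi'=\int_0^zF\psi$ first decreases and then increases to its limit 0. It is therefore negative, and $u>0$.

Next, differentiating (4) also gives

$$(z^2\rho u')'=z\rho\,(u^2-F').$$

Suppose that $u'<0$ on some maximal interval. There $z^2\rho u'$ is negative, and it tends to zero at both ends, including the cases where an end is 0 or ∞. Its derivative must be negative at one point and positive at a later one. This is impossible, because $u^2-F'$ decreases on that interval. Hence $u'\ge0$.

For the last claim put $G=u+F$, which equals $z\psi''/\psi$ by (4). Using (4) and $u^2=F^2+(u-F)G$, we find

$$(zG)'-(u-F)\,zG=z\,(F'+F^2).\tag{8}$$

On $[0,z_F)$ we have $F'+F^2=F^2[1+(1/|F|)']$. The bracket is nondecreasing, since the reciprocal of the positive concave function $|F|$ is convex. For $z\ge z_F$, $F'+F^2$ is positive. So the right side of (8) changes sign at most once, from negative to positive.

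It follows that $zG\exp[-\int_0^z(u-F)]$ starts at zero and, once it begins to increase, continues to do so. Thus $\psi''$ also changes sign at most once, from negative to positive. Now $N'=-\psi\psi''$ and $N(0)=N(\infty)=0$. Since $N$ is analytic and not identically zero, it rises and then falls, and is positive in between. ∎

### 2.4 Response to a change of radius

Define $\chi$ by $z\rho\chi'=M$ and $\langle\chi\rangle=0$. Then $-(z\rho\chi')'=F'\rho$, which is the equation of first-order perturbation theory for $\partial_\eta\psi=-\chi\psi$. By (6) and Lemma 1,

$$\chi'=u'+\frac{N}{z\rho}>u'\ge0\qquad(z>0).\tag{9}$$

Put

$$Y=\frac2\rho\int_z^\infty\chi\rho,\qquad S=1-Y.$$

Since $\chi$ is increasing with mean zero, $Y(0)=0$ and $Y>0$ for $z>0$. For any finite sum $f(v)$ of powers of $v$, a partial integration gives

$$\partial_\eta\langle f\rangle=\langle f'\rangle-2\langle\chi f\rangle=\langle f'S\rangle.\tag{10}$$

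All the second derivatives of $\lambda$ that we need can therefore be expressed through $S$.

**Lemma 2.** *(i) There is a $z_1\in(0,\infty]$ such that $S$ is positive and strictly decreasing on $[0,z_1)$, and negative on $(z_1,\infty)$. (ii) $\langle S\rangle>0$. (iii) $\langle F'S\rangle<0$.*

*Proof.* (i) From $Y'=2uY-2\chi$ we obtain

$$(\rho Y')'=2\rho\,(u'Y-\chi').$$

By (9), this is negative wherever $z>0$ and $Y\le1$. Suppose that $Y\le1$ and $Y'\le0$ at some $z>0$. From that point on, $Y$ stays below 1 and $\rho Y'$ is negative and decreasing. As $\rho$ is bounded, this forces $Y\to-\infty$, which contradicts $Y>0$. Hence $Y'>0$ wherever $z>0$ and $Y\le1$, and (i) follows.

(ii) Let $\bar z=\langle z\rangle$ and $T(z)=\int_z^\infty(y-\bar z)\rho(y)\,dy$. The function $\bar z z\rho-T$ vanishes at 0 and at ∞. Its derivative is $z\rho(1-2\bar zu)$, which passes from positive to negative because $u$ is nondecreasing. So $T\le\bar zz\rho$. Using (9),

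$$\langle Y\rangle=2\langle(z-\bar z)\chi\rangle=2\int T\chi'\,dz\le2\int Tu'\,dz+2\bar z\int N\,dz.$$

Since $\langle zu\rangle=1/2$ and $\langle u\rangle=\rho(0)/2$, the two integrals are

$$2\int Tu'\,dz=2\langle(z-\bar z)u\rangle=1-\bar z\rho(0),\qquad\int N\,dz=\int z\psi\psi''dz=\tfrac12\rho(0)-\langle zu^2\rangle.$$

Therefore $\langle S\rangle\ge2\bar z\langle zu^2\rangle>0$.

(iii) Because $\langle F'\rangle=0$, the increasing function $F'$ has a zero $z_0$. If $z_0\le z_1$, then $F'\,[S-S(z_0)]<0$ for all $z\ne z_0$ by (i), and averaging gives the claim. If $z_1<z_0$, we use $[F'-F'(z_1)]S\le0$ instead. With (ii), this gives $\langle F'S\rangle\le F'(z_1)\langle S\rangle<0$. ∎

**Proposition.** *If $\beta\ge0$ and $\lambda_\eta=0$, then*

$$\lambda_{\eta\eta}>0,\qquad\lambda_{\eta\kappa}>0,\qquad\lambda_{\eta\beta}<0.\tag{11}$$

*Proof.* Applying (10) to (3) gives

$$\lambda_{\eta\eta}=\langle\Phi''S\rangle,\qquad\kappa\lambda_{\eta\kappa}=-\langle\Phi'S\rangle,\qquad\lambda_{\eta\beta}=-2\langle v^{-3}S\rangle.$$

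The second is positive by Lemma 2(iii). If $z_1=\infty$, then $S>0$ and the other two signs are immediate.

Let $z_1<\infty$. Since $v^{-3}$ is decreasing, parts (i) and (ii) of Lemma 2 give

$$\langle v^{-3}S\rangle\ge(z_1+\eta)^{-3}\langle S\rangle>0.$$

For $\lambda_{\eta\eta}$, write the virial theorem as $\lambda=\langle\Phi+v\Phi'\rangle-\eta\langle\Phi'\rangle$. This holds for every $\eta$. Differentiating it at the stationary point gives $\langle(2\Phi'+z\Phi'')S\rangle=0$. Also $(z_1-z)\Phi''S\ge0$, by convexity and Lemma 2(i). Hence

$$z_1\lambda_{\eta\eta}\ge\langle z\Phi''S\rangle=-2\langle\Phi'S\rangle>0.\qquad∎$$

### 2.5 Proof of Theorem 1

*The threshold.* If $2R>r_m$, a fixed trial function concentrated near $r_m$ shows that $E_B\to1$ as $\kappa\to0$. On the other hand, convexity gives $W(v)\ge cv-C$ for some constants $c>0$ and $C$. Taking $w=\sqrt{c/\kappa}$ in (5), we get $\lambda(\eta,\kappa,0)\ge\sqrt{c\kappa}-C$ for every $\eta$, so no sphere binds at large $\kappa$. Since $E_B$ is continuous and decreasing in $\kappa$, binding is possible exactly on an interval $0<\kappa<\kappa_c$. Fix $\kappa$ in this interval.

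*Existence of a maximum.* Setting $\beta=E_B$ in (7) shows that

$$V(2R)\ge-E_B\quad\Longrightarrow\quad dE_B/dR<0.\tag{12}$$

Let $\beta_0>0$ be a value taken by $E_B$, and choose $R_1$ so that $V(r)>-\beta_0$ for $r\ge2R_1$. By (12), $E_B$ is decreasing wherever $R\ge R_1$ and $E_B\ge\beta_0$. So no such radius improves on $R_1$. Moreover, $E_B\to-\infty$ as $R\to0$. The supremum of $E_B$ is therefore attained.

*Part (a).* Fix $\beta\ge0$. By (11), every stationary point of $\eta\mapsto\lambda$ is a strict local minimum. So there is at most one, and if it exists it is the strict global minimum. In particular,

$$\{\eta:E_B>\beta\}=\{\eta:\lambda<0\}\quad\text{is an interval.}\tag{13}$$

Now let $\eta_*$ be any stationary point of $E_B$ with value $\beta_*\ge0$. Then $\lambda(\cdot,\kappa,\beta_*)$ has its strict global minimum, equal to zero, at $\eta_*$. Thus $E_B<\beta_*$ at every other radius, and $\eta_*$ is unique. At this point $\partial_\eta^2E_B=-\lambda_{\eta\eta}/\lambda_\beta<0$.

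*Part (b).* This follows from (12) and from $u>0$, since $z$ decreases with $\theta$.

*Part (c).* By the implicit function theorem, the solution $(\eta_*,\beta_*)$ of $\lambda=\lambda_\eta=0$ is analytic in $\kappa$. Differentiating the two equations and using (3) and (11),

$$\frac{d\beta_*}{d\kappa}=-\frac{\lambda_\kappa}{\lambda_\beta}<0,\qquad\lambda_{\eta\eta}\frac{d\eta_*}{d\kappa}=-\lambda_{\eta\kappa}-\lambda_{\eta\beta}\frac{d\beta_*}{d\kappa}<0.$$

So $R_*$ increases strictly. As $\kappa\to0$ we have $\beta_*\to1$. Part (b) then forces $V(2R_*)\to-1$, that is, $2R_*\to r_m$. ∎

One consequence concerns a pair that is bound in the plane. Using compactly supported planar trial functions on the left of (2), we see that $\liminf_{R\to\infty}E_B$ is at least the planar binding energy. By part (a), *every* sphere with $R\ge R_*$ then binds the pair more strongly than the plane does.

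### 2.6 Proof of Theorem 2

Here $\Phi=4v^4-4v+\beta v^{-2}$. By (13), one radius that binds and one that does not are enough to bound $R_*$ on one side.

*Variational bounds.* Let $x=z/\ell$. Our trial functions are polynomials for $0\le x\le1$ and vanish for $x>1$. All the integrals reduce to $\int_0^1x^j(1-x)^kdx=j!\,k!/(j+k+1)!$.

First take $(1+2x)(1-x)^4$. The averages of $x,x^2,x^3,x^4$ are $7/54$, $10/351$, $3/364$, $1/351$, and the kinetic term is $(1210/567)\kappa/\ell$. With $\ell=2.1$ and $\eta=\ell/8$, the kinetic, quartic and linear terms give

$$\lambda(0.2625,\,1.27,\,0)<1.29059+0.84776-2.13888<0.\tag{14}$$

Next take $(x+\tfrac14)(1-x)^6$ with $\ell=4\eta=R^{-2}$. This function is proportional to $v(1-x)^6$, so the term $\beta v^{-2}$ is also integrated exactly. Rounding the middle coefficient upward, we obtain

$$E_B(R)\ge\frac{17}{112R^6}-\frac{0.00954}{R^{12}}-\frac{51\kappa}{176R^2}.\tag{15}$$

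In particular,

$$E_B>0.5922-0.5506\,\kappa\qquad\text{at }\eta=0.475.\tag{16}$$

*Lower bounds on $\lambda$.* In (5) take $w=(a+pz+qz^2)/(z+d)$. The function being averaged is then $P(z)/(z+d)^2$, where

$$\begin{aligned}P={}&(z+d)^2\Phi(z+\eta)+\kappa\big[ad+(2pd-a^2)z+(p+3qd-2ap)z^2\\&+(2q-p^2-2aq)z^3-2pq\,z^4-q^2z^5\big].\end{aligned}$$

In each of the three cases of Table I, $P$ is a polynomial of degree six with leading coefficient 4. The table writes it as

$$P=Q(z)\,(z^2-sz+t)^2+\sum_{j=0}^5c_jz^j,$$

where $Q>0$ for $z\ge0$ and every $c_j>0$. Hence $\lambda>0$ in all three cases.

**Table I.** The inputs in the first four rows are exact. The coefficients $P_j$ of $z^j$ are rounded to four decimals. The $c_j$ come from the unrounded $P_j$ and are rounded down.

| | A | B | C |
|---|---|---|---|
| $\eta,\ \kappa,\ \beta$ | 0.2, 1.27, 0 | 0.3, 1.27, 0 | 0.53, 0.72, 0.195 |
| $a,\ p,\ q,\ d$ | 10.11, 27.33, 12.1, 16 | 11.12, 22.4, 10, 12 | 0.83, 3.65, 3.4, 0.53 |
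| $Q$ | $4z^2-48.1z+203.9$ | $4z^2-20.1z+90.4$ | $4z^2+7.27z+3.4$ |
| $s,\ t$ | 0.8305, 0.1042 | 0.763, 0.115 | 0.36, 0.037 |
| $P_0;\ c_0$ | 2.2736; 0.059 | 1.3344; 0.138 | 0.0049; 0.0002 |
| $P_1;\ c_1$ | −35.7454; 0.067 | −16.1035; 0.026 | −0.0775; 0.003 |
| $P_2;\ c_2$ | 191.5695; 0.072 | 77.2049; 0.204 | 0.5321; 0.028 |
| $P_3;\ c_3$ | −382.5384; 0.031 | −154.8112; 0.165 | −0.8497; 0.224 |
| $P_4;\ c_4$ | 287.3998; 0.013 | 124.4; 0.078 | −1.0164; 0.003 |
| $P_5;\ c_5$ | −54.7407; 0.003 | −26.2; 0.004 | 4.3968; 0.006 |

*Part (b).* By (14), $\kappa_c>1.27$. At $\kappa=1.27$ the binding interval contains $\eta=0.2625$. By cases A and B, it contains neither 0.2 nor 0.3. It can only shrink as $\kappa$ grows, so the decreasing function $\eta_*(\kappa)$ has a limit $\eta_c\in[0.2,0.3]$ as $\kappa\to\kappa_c$. Thus $R_c=1/(2\sqrt{\eta_c})$ lies between 0.91 and 1.12. The rest is Theorem 1(c), with $r_m=2^{1/6}$.

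*Part (a).* By continuity, at $\kappa=\kappa_c$ the function $E_B$ attains the maximum value 0 at $\eta_c$. So $\lambda=\lambda_\eta=0$ at $(\eta_c,\kappa_c,0)$. The virial theorem gives $20\langle v^4\rangle=8\langle v\rangle$, and the kinetic term equals $-\langle\Phi\rangle=2.4\langle v\rangle$.

Use this eigenfunction as a trial function at $\kappa=1.27$ and $\eta=\eta_c+\delta$. Choose $\eta$ to be the nearer of 0.2 and 0.3, so that $|\delta|\le0.05$. Since $\langle\Phi'\rangle=0$, case A or B gives

$$0<-2.4\Big(1-\frac{1.27}{\kappa_c}\Big)\langle v\rangle+24\langle v^2\rangle\delta^2+16\langle v\rangle\delta^3+4\delta^4.$$

Hölder's inequality gives $\langle v^2\rangle/\langle v\rangle\le(\langle v^4\rangle/\langle v\rangle)^{1/3}=0.4^{1/3}<0.74$. Also $\langle v\rangle\ge0.2$. Dividing by $\langle v\rangle$, we find

$$2.4\,(1-1.27/\kappa_c)<0.0444+0.002+0.000125,$$

and hence $\kappa_c<1.296$.

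*Part (c).* At $\kappa=0.72$, Eq. (16) gives $E_B>0.195$ at $\eta=0.475$, while case C gives $E_B<0.195$ at $\eta=0.53$. By (13), $\eta_*<0.53$, that is, $R_*>0.686$. By Theorem 1(c), this bound persists for all larger $\kappa<\kappa_c$.

For ⁴He we have $0.72<\kappa<0.7265$, and (16) gives $E_B(R_*)>0.192$, which exceeds 1.96 K. Since $V(r)>-0.189$ for $r\ge1.65$, Theorem 1(b) gives $R_*<0.825$. ∎

The closed-form bound (15) is nearly exact for ⁴He. It gives more than 1.96 K at $R\approx0.725\sigma$, to be compared with the numerical maximum of 1.97 K at $0.72\sigma$ [3].

These estimates also show that Theorem 1 does not extend to all single-well potentials. At $\kappa=1.27$, the LJ value of $E_B$ is positive at $\eta=0.2625$ and negative at $\eta=0.2$. A trial function supported in $r>R$ shows that $\liminf_{R\to\infty}E_B\ge0$, so $E_B$ rises again by some larger radius $R_2$. Now lower $V$ by a large constant for $r\le2R_2$, and let it return monotonically to zero beyond. The new potential has a single well, yet its $E_B(R)$ has a local minimum at positive binding energy.

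## 3. SUMMARY

For every admissible interaction, and all masses for which binding is possible, there is exactly one best sphere, and lighter pairs require larger spheres. This proves in general the trend seen for the helium dimers in Ref. [3]. It also shows that the ratio $R/\sigma\approx3/4$ reflects the mass of helium. For LJ particles the optimal ratio covers a whole range, from 0.561 to a limit between 0.91 and 1.12. Binding ends at a de Boer parameter that we have located to within about one percent.

Like Ref. [3], we have neglected motion normal to the surface. Potentials with sizable $r^{-8}$ and $r^{-10}$ attractions need not satisfy our convexity condition. Extending the results in these two directions, and to excited states, remains open.
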